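\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{Finite-time blow-up of small and large perturbations of equilibria in a hyperbolic Keller--Segel system of consumption type}
\author{Claude}
\date{Autonomous unpublished manuscript}

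\begin{abstract}
We study smooth, compactly supported perturbations of a positive equilibrium of
\[
\partial_t\rho=-\chi\nabla\cdot(\rho\nabla\log c),\qquad \partial_tc=-\mu c\rho\qquad(\chi,\mu>0)
\]
in $\R^d$. For $d\le3$, we prove that every nontrivial perturbation blows up in finite time if it is small, or radial, or satisfies a sign condition near one extreme point of its support. In the last two cases its size is arbitrary. All three statements fail for $d\ge4$. As corollaries, blow-up occurs on an open dense set of data, and we obtain the asymptotic lifespan of small solutions for $d=2,3$ with no nondegeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}
Cells which sense a chemical often consume it as they move, and so create the gradient that they follow. Endothelial cells responding to a growth factor in tumor angiogenesis are a standard example. A model of Keller--Segel type for this process, proposed in \cite{LSN}, is
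\begin{equation}\label{PKS}
\partial_t\rho=\kappa\Delta\rho-\chi\nabla\cdot(\rho\nabla\log c),\qquad \partial_tc=-\mu c\rho,
\end{equation}
where $\rho$ is the cell density, $c$ is the concentration of the chemical, and $\kappa,\chi,\mu>0$. This paper concerns the Cauchy problem without diffusion:
\begin{equation}\label{HKS}
\left\{
\begin{aligned}
&\partial_t\rho=-\chi\nabla\cdot(\rho\nabla\log c),\\
&\partial_tc=-\mu c\rho,\\
&(\rho,c)|_{t=0}=(\rho_0,c_0),
\end{aligned}\right.
\qquad x\in\R^d.
\end{equation}
For constants $\bar\rho,\bar c>0$, the pair $(\bar\rho,\bar ce^{-\mu\bar\rho t})$ is a solution, which we call an equilibrium. We ask which localized perturbations of it become singular.

\subsection{Previous works}
For \eqref{PKS}, small perturbations of an equilibrium give global smooth solutions \cite{LLZ}. For \eqref{HKS}, Jeong and Kang \cite{JK} proved blow-up for data whose density vanishes at a point. Na \cite{Na} treated positive data. He proved local well-posedness and gave a sufficient condition for blow-up in $\R$. For $d\ge2$ he constructed examples of blow-up, arbitrarily close to any equilibrium. These examples coincide with one-dimensional data on a very wide slab, so that the singularity forms before the other directions are felt.

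\medskip

General data are subject to dispersion, and the relevant theory is that of quasilinear wave equations without the null condition. Small solutions are global if $d\ge4$ \cite{Kl}. For $d=2,3$, John \cite{J87} and H\"ormander \cite{Ho} found lower bounds for their lifespan. Alinhac \cite{A1,A2} showed that these bounds are sharp under a nondegeneracy condition on the radiation field. Christodoulou \cite{Ch} described shock formation for small irrotational flows in a region exterior to a sound cone in three dimensions; see also \cite{CM,Sp}. For data of any size, the averaging arguments of John \cite{J81} and Sideris \cite{Si} give blow-up of other equations under integral conditions, which for the Euler equations express compression.

The closest recent result is due to Klainerman, Wang, Yang and Yu \cite{KWYY}. For the irrotational Euler equations in $\R^3$, they proved that the data $\eps(f,g)$, with $(f,g)$ nontrivial and compactly supported, form a shock whenever $\eps\le\eps_0(f,g)$, and they identified the asymptotic lifespan. Their proof uses the exterior estimates of \cite{CM}. They conjecture that similar results hold for other equations in dimensions two and three. Some localization is needed in such statements: Abbrescia, Speck and Yu \cite{ASY} obtained global Euler flows from small data with a rarefactive $1/|x|$ tail.

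\subsection{Main results and Discussion}
These works leave the following questions about \eqref{HKS}.
\begin{itemize}
\item[\textbf{Q1.}] Is the blow-up found in \cite{Na} exceptional, or does an equilibrium have a neighborhood in which every other localized datum blows up?
\item[\textbf{Q2.}] What happens to large data, especially when the leading wave is a rarefaction and no compression is assumed?
\item[\textbf{Q3.}] How long does a small solution live?
\end{itemize}
Multiplying $t$ by $\mu\bar\rho$ and $x$ by $\sqrt{\mu\bar\rho/\chi}$, and dividing $(\rho,c)$ by $(\bar\rho,\bar c)$, we assume from now on that $\chi=\mu=\bar\rho=\bar c=1$. We consider data such that
\begin{equation}\label{data}
f:=-\log c_0\in C_c^\infty(\R^d),\qquad g:=\rho_0-1\in C_c^\infty(\R^d),\qquad \rho_0>0.
\end{equation}
We write $K$ for the support of $(f,g)$ and $T^*$ for the lifespan of the smooth solution.

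\begin{theorem}[Finite-time blow-up in $\R^d$, $d\le3$]\label{thm1}
Let $d\le3$, and let $(f,g)\ne(0,0)$ satisfy \eqref{data}. Assume one of the following.
\begin{itemize}
\item[(a)] $d=1$.
\item[(b)] $K\subset\{|x|\le\Lambda\}$, $\norm{(g,\nabla f)}_{H^{72}}\le\Lambda$ and $\norm{(g,\nabla f)}_{L^2}\le\eps_*$. Here $\Lambda>0$ is arbitrary, and $\eps_*>0$ depends only on $\Lambda$.
\item[(c)] $f$ and $g$ are radial.
\item[(d)] There is a point $x_*\in K$, at maximal distance from some point of $\R^d$, near which
\[
\pm f\ge0\quad\text{and}\quad\pm(g+\lambda f)\ge0
\]
for one choice of the sign and some constant $\lambda\ge0$.
\end{itemize}
Then $T^*<\infty$ and
\begin{equation}\label{blow}
\limsup_{t\to T^*}\left(\norm{\rho(t)}_{W^{1,\infty}(\R^d)}+\norm{c(t)}_{W^{2,\infty}(\R^d)}\right)=\infty.
\end{equation}
\end{theorem}

\begin{remark}
The range of dimensions is optimal. If $d\ge4$, all data with support in a fixed ball and sufficiently small in a high Sobolev norm give global solutions, by Klainerman's theorem \cite{Kl} applied to \eqref{wave} below. These include data satisfying (c) and (d).
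\end{remark}

\begin{remark}
Case (b) answers \textbf{Q1}, with a threshold that does not depend on the profile. Cases (c) and (d) address \textbf{Q2}. Case (d) allows both signs and restricts the data only near one point. It applies, for example, if $c_0$ is constant and $\rho_0-1$ does not change sign. It also applies to $\rho_0=\bar\rho+\psi$, $c_0=\bar c+\psi$ for every nonzero $0\le\psi\in C_c^\infty$. The examples of \cite{Na} have this form, so for $d\le3$ no condition on their width is needed.
\end{remark}

Cases (c) and (d) follow from a criterion which involves the bulk of the data only through the entropy
\begin{equation}\label{entropy}
E:=\int_{\R^d}\Big(\rho\log\rho-\rho+1+\frac12|\nabla\log c|^2\Big)dx,
\end{equation}
a conserved quantity. For $r>0$, put
\[
\cN(r):=\norm{(f,g)}_{C^{10}(|x|\ge r)},\qquad
\cW(r):=\sup_{q\ge r,\ \omega\in\Sp}\left|\int_{x\cdot\omega>q}g\,dx+\int_{x\cdot\omega=q}f\,dS\right|.
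\]
Thus $\cN$ measures the data outside a ball, and $\cW$ measures the part of it which travels outward.

\begin{theorem}[A sufficient condition for blow-up in $\R^2$ and $\R^3$]\label{thm2}
Let $d\in\{2,3\}$. For every $\Lambda>1$ there is $\delta>0$ with the following property. If the data satisfy \eqref{data} and $E\le\Lambda$, and if for some $r\in[\Lambda^{-1},\Lambda]$
\begin{equation}\label{crit}
K\subset\{|x|\le r+\delta\},\qquad \cN(r)\le\delta,\qquad \cW(r)>\cN(r)^{5/4},
\end{equation}
then $T^*<\infty$.
\end{theorem}

If $R$ is the radius of the smallest ball about the origin containing $K$, the first two conditions in \eqref{crit} hold for all $r<R$ close to $R$.

\begin{corollary}[Generic blow-up]\label{cor1}
Let $d\in\{2,3\}$ and $R>0$. Among the data \eqref{data} with $K\subset\{|x|\le R\}$, those with $T^*<\infty$ contain a set which is open and dense in the $C^\infty$ topology.
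\end{corollary}

The same estimates answer \textbf{Q3}. Put $n=(d-1)/2$, and let $v$ solve $v_{tt}=\Delta v$ with data $(f,g)$. Its radiation field is $F(s,\omega)=\lim_{t\to\infty}t^nv(t,(t-s)\omega)$. If $(f,g)\neq(0,0)$, then $\Gamma:=\max\partial_s^2F$ exists and is positive \cite[Sections 6.2 and 6.5]{Ho}.

\begin{corollary}[Sharp lifespan]\label{cor2}
Let $f,g\in C_c^\infty(\R^d)$ be not both zero, and let $T_\eps^*$ be the lifespan for $\rho_0=1+\eps g$, $c_0=e^{-\eps f}$. Then
\[
\lim_{\eps\downarrow0}2\eps\sqrt{T^*_\eps}=\Gamma^{-1}\quad(d=2),\qquad
\lim_{\eps\downarrow0}\eps\log T^*_\eps=\Gamma^{-1}\quad(d=3).
\]
\end{corollary}

The lower bounds here are those of John and H\"ormander, and the case $d=3$ is the counterpart for \eqref{HKS} of the lifespan theorem in \cite{KWYY}.

\begin{remark}
We expect that for $d=2,3$ every nontrivial datum \eqref{data} blows up, but we do not prove this. A counterexample would have to be large and nonradial, and would have to violate \eqref{crit} at every time and for every choice of the origin. In case (c) we exclude this by inverting the Radon transform outside a ball, a step which is unstable without symmetry. We also do not determine the nature of the first singularity, which may occur outside the region that we control.
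\end{remark}

The proof has two ingredients. The first is an estimate in a thin region behind the leading front, where even a large solution is small. As in \cite{A1,A2,Ch}, we pass to coordinates in which the solution stays smooth when characteristics collapse. We obtain these coordinates from a contact transformation of Legendre type, rather than from an eikonal function. The result is a single second order equation, for which a multiplier of the $r^p$ type \cite{DR} gives estimates with no loss of derivatives. This is done in Section \ref{sec3}.

The second ingredient handles rarefactions. If no shock forms in that region, the wave there spreads without losing its rescaled amplitude, and the entropy it carries eventually exceeds the total entropy. This contradiction needs no information about the interior. We use it to prove Theorem \ref{thm2} in Section \ref{sec4}. Theorem \ref{thm1}(a), which is in the spirit of Lax \cite{Lax}, shows the mechanism in its simplest form and is proved in Section \ref{sec2}. The remaining results are proved in Section \ref{sec5}.

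\subsection*{Notation}
The letter $C$ denotes a positive constant which may change between occurrences, and $A\lesssim B$ means $A\le CB$. Subscripts $t,s,\theta,q,p$ denote partial derivatives. We write $\nabla_\omega$ and $\Delta_\omega$ for the gradient and the Laplacian on $\Sp$.

\section{Reduction to a wave equation and blow-up in $\R$}\label{sec2}

\subsection{Basic properties}
Set $u=-\log c-t$. Then $\rho=1+u_t$, and \eqref{HKS} becomes
\begin{equation}\label{wave}
u_{tt}-\Delta u=\nabla\cdot(u_t\nabla u),\qquad (u,u_t)|_{t=0}=(f,g).
\end{equation}
This equation is invariant under translations, rotations and the scaling $u\mapsto\lambda^{-1}u(\lambda t,\lambda x)$.

The system for $(\rho,\nabla u)$ is symmetrizable hyperbolic where $\rho>0$. By \cite[Theorem 1 and Remark 2.1]{Na}, or the general theory in \cite[Chapter 2]{Ma}, there is a unique smooth solution on $[0,T^*)$, it has $\rho,c>0$, and $T^*<\infty$ implies \eqref{blow}. The same theory gives the following for $d\le3$, a fixed time $t_1$, and data supported in a fixed ball. If $\norm{(g,\nabla f)}_{H^{12}}$ is small, then $T^*>t_1$ and
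\begin{equation}\label{local}
\norm{(u,u_t)(t)}_{C^{10}}\lesssim\norm{(g,\nabla f)}_{H^{12}}\qquad(0\le t\le t_1).
\end{equation}

The right side of \eqref{wave} is $(\Delta u)u_t+\nabla u_t\cdot\nabla u$, a combination of first derivatives of $u$ with continuous coefficients. Hence the usual energy estimate on backward light cones shows that
\begin{equation}\label{fsp}
K\subset\{|x|\le R\}\quad\Longrightarrow\quad u(t,x)=0\ \text{ for }|x|\ge R+t.
\end{equation}
The time derivative of the integrand in \eqref{entropy} is $\nabla\cdot(\rho\log\rho\,\nabla u)$. So $E$ is conserved, and it is positive for nontrivial data.

Following the idea of \cite{J81,Si}, we use averages of the solution. For $d\ge2$, let
\[
U(t,q,\omega)=\int_{x\cdot\omega>q}u\,dx,\qquad W=U_t-U_q=\int_{x\cdot\omega>q}u_t\,dx+\int_{x\cdot\omega=q}u\,dS.
\]
Integrating \eqref{wave} over a half-space gives
\begin{equation}\label{Weq}
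(\partial_t+\partial_q)W=-\int_{x\cdot\omega=q}u_t\,\omega\cdot\nabla u\,dS.
\end{equation}
For a solution of the linear wave equation, the right side is replaced by zero.

Finally, we record a case of the Gagliardo--Nirenberg inequality. Let $\varphi$ be smooth on $\{|x|\ge r\}$ or on $[r,\infty)$, with bounded support. Then
\begin{equation}\label{GN}
\norm{\varphi}_{C^{10}}\le C\norm{\varphi}_{L^1}^{\vartheta},\qquad\vartheta=19/20.
\end{equation}
The constant depends only on upper bounds for $r$, $r^{-1}$, the size of the support, and finitely many derivatives of $\varphi$.

\subsection{Proof of Theorem \ref{thm1}(a)}
Suppose that $T^*=\infty$ and $K\subset[-R,R]$. Define $a,b>0$ by $\rho=ab$ and $u_x=b-a$. A direct computation gives
\[
(\partial_t-b\partial_x)\big[\sqrt a\,(3b-a)\big]=0,\qquad(\partial_t+a\partial_x)\big[\sqrt b\,(3a-b)\big]=0,
\]
and the two brackets have nonzero Jacobian with respect to $(a,b)$. Let $\mathcal R$ be the closed region to the right of the characteristic of speed $-b$ issuing from $x=R$. In $\mathcal R$ the first bracket equals $2$. Therefore the characteristics of speed $a$ in $\mathcal R$ are straight lines on which $(a,b)$ is constant. They remain in $\mathcal R$ and never cross, so $a$ is nondecreasing in $x$ there. Also $a=1$ for large $x$.

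Suppose that $a=a_1<1$ at a point of $\mathcal R$. At the same time, there is a point to its right where $a=(1+a_1)/2$. The distance between the two lines through these points grows linearly in $t$, and between them the integrand in \eqref{entropy} has a positive lower bound. This contradicts the conservation of $E$.

Hence $a=b=1$ in $\mathcal R$, and $\mathcal R=\{x\ge R-t\}$. By symmetry, $a=b=1$ for $x\le t-R$ as well. At $t=R$ we obtain $E=0$, a contradiction. \qed

\section{A priori estimates in the exterior region}\label{sec3}
From now on $d\in\{2,3\}$ and $n=(d-1)/2$. In this section the initial time is a large constant $t_0$, to be fixed below. We use the weights
\[
\tau(t)=\begin{cases}2\sqrt t&(d=2),\\ \log t&(d=3),\end{cases}\qquad
\beta=\frac\tau t,\qquad\nu=-D\Big(\frac1\tau\Big),\qquad\text{where }D=t\partial_t=\partial_\sigma,\quad\sigma=\log t.
\]
Thus $\nu=\beta/8$ for $d=2$, and $\nu=\tau^{-2}$ for $d=3$. In both cases
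\begin{equation}\label{weights}
\beta\le8\nu,\qquad|D^j\beta|\lesssim_j\beta,\qquad\int^\infty\beta\,d\sigma<\infty.
\end{equation}

\subsection{A contact transformation}
Write $x=r\omega$, $s=t-r$, $u=r^{-n}\Phi(t,s,\omega)$ and $G=\Phi_t+\Phi_s$, so that $u_t=r^{-n}G$. Then $r^n$ times \eqref{wave} reads
\[
\cF(\Phi):=\Phi_{tt}+2\Phi_{ts}-\cF_1-\cF_2=0,
\]
where
\begin{align*}
\cF_1&=(1+r^{-n}G)\,r^{-2}\big(\Delta_\omega+n(1-n)\big)\Phi,\\
\cF_2&=r^{-n}\Big\{G\Phi_{ss}+\Big(\Phi_s+\frac nr\Phi\Big)\Big(\Phi_{ts}+\Phi_{ss}+\frac nrG\Big)+r^{-2}\nabla_\omega\Phi\cdot\nabla_\omega G\Big\}.
\end{align*}
The leading terms give Burgers' equation $p_t=t^{-n}pp_s$ for $p=\Phi_s$. To remove them, define
\[
H(t,p)=\frac\tau2p^2\quad(d=3),\qquad
H(t,p)=\frac\tau2p^2-\frac12p^3\log t-\frac34p^4\,\frac{\log t}{\sqrt t}\quad(d=2).
\]
Put $h=H_{pp}$ and $k=H_{tp}$. For small $p$,
\begin{equation}\label{Hb}
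h=\tau(1+O(|p|)),\qquad|H_p|\le2\tau|p|,\qquad|H_t|\lesssim t^{-n}p^2.
\end{equation}
We introduce a new variable $\theta$ and a new unknown $\Psi(t,\theta,\omega)$ by
\begin{equation}\label{contact}
\theta=s+H_p(t,p),\qquad\Psi=\Phi-H+pH_p,\qquad p=\Phi_s.
\end{equation}
Taking differentials, we find
\begin{equation}\label{first}
\Psi_\theta=p,\qquad\Psi_t=\Phi_t-H_t,\qquad\nabla_\omega\Psi=\nabla_\omega\Phi,\qquad
J:=\frac{\partial s}{\partial\theta}=1-hp_\theta=\frac1{1+h\Phi_{ss}}.
\end{equation}
Conversely, any $\Psi$ with $J>0$ determines $\Phi$ through $p=\Psi_\theta$ and \eqref{contact}. Below, derivatives of $\Phi$ are taken in the coordinates $(t,s,\omega)$, and those of $\Psi$ and $p$ in $(t,\theta,\omega)$. The chain rule gives
\begin{equation}\label{second}
\begin{aligned}
&J\Phi_{ss}=p_\theta,\qquad J\Phi_{ts}=p_t+kp_\theta,\qquad J\nabla_\omega\Phi_s=\nabla_\omega p,\\
&J\Delta_\omega\Phi=J\Delta_\omega\Psi+h|\nabla_\omega p|^2,\qquad J\nabla_\omega\Phi_t=J\nabla_\omega\Psi_t+(k+hp_t)\nabla_\omega p,\\
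&J\Phi_{tt}=J(\Psi_{tt}+H_{tt})+2kp_t+hp_t^2+k^2p_\theta.
\end{aligned}
\end{equation}

Let $Z$ denote any of $D$, $\partial_\theta$ and the rotation fields $\Omega$ of $\Sp$. We write $Z^I$ for a product of $|I|$ of them, and $Z^{\le j}\Psi$ for the list of all $Z^I\Psi$ with $|I|\le j$. Recall that $\Delta_\omega=\sum\Omega^2$ and $\nabla_\omega\varphi\cdot\nabla_\omega\psi=\sum\Omega\varphi\,\Omega\psi$. Let
\[
L=2D\partial_\theta+t^{-1}(D^2-D)-t(t-\theta)^{-2}\big(\Delta_\omega+n(1-n)\big).
\]
This is $t$ times the linear part of $\cF$, with $\theta$ in place of $s$. Finally, put $z=t^{-1/2}$ and
\[
y(t)=(z,z\sigma,z\sigma^2)\quad(d=2),\qquad y(t)=(\tau^{-1},\beta)\quad(d=3).
\]
All the derivatives $D^jy$ are bounded, $y\to0$ as $t\to\infty$, and
\begin{equation}\label{Dy}
|Dy|\lesssim\nu\log^2\tau.
\end{equation}

\begin{lemma}\label{lem:structure}
There is a function $\cQ(y,\theta,Y)$, smooth for $-2\le\theta\le0$ and small $y,Y$, with $\cQ=0$ and $\partial_Y\cQ=0$ at $Y=0$, such that
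\[
tJ\cF(\Phi)=L\Psi+\beta\,\cQ\big(y(t),\theta,Z^{\le2}\Psi\big)
\]
whenever $t$ is large, $Z^{\le2}\Psi$ is small and $J>0$.
\end{lemma}

\begin{proof}
Let $\cO$ denote any smooth function of $(y,\theta,Z^{\le2}\Psi)$. It suffices to show that
\begin{equation}\label{goal}
tJ\cF(\Phi)=2Dp+\beta\cO.
\end{equation}
Indeed, \eqref{contact} is the identity to first order at $\Psi=0$. So the linear part of \eqref{goal} is $L\Psi$, and we take for $\cQ$ the function $\cO$ minus its first order Taylor polynomial in $Y$.

Each of $t^{-n}$, $J/t$, $h/t$, $\Phi/t$, $k$, $G-p$ and $r/t-1$ has the form $\beta\cO$. For $d=3$ we also have $k=p/t$, $H_{tt}=-p^2/(2t^2)$ and $n(1-n)=0$. Then \eqref{second} gives
\[
tJ\Phi_{tt}=\beta\cO,\qquad2tJ\Phi_{ts}=2Dp+2pp_\theta,\qquad tJ\cF_1=\beta\cO,\qquad tJ\cF_2=2pp_\theta+\beta\cO,
\]
which proves \eqref{goal}.

For $d=2$, we have $\beta=2z$ and need more precise expansions:
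\begin{align*}
zh&=2-3pz\sigma+z\cO,&z\Phi&=-p^2+p^3z\sigma+z\cO,\\
k&=zp-\tfrac32p^2z^2+\tfrac32p^3z^3\sigma+z^3\cO,&tH_{tt}&=-\tfrac14p^2z+z^2\cO,\\
r/t&=1+2pz-\tfrac32p^2z^2\sigma+z^2\cO,&G&=p+\tfrac12p^2z+z^2\cO.
\end{align*}
It follows that $J$ times the braces in $\cF_2$ equals $(2p+2p^3z^2\sigma)p_\theta+z^2\cO$, and that
\[
tr^{-1/2}=z^{-1}\big(1-pz+\tfrac34p^2z^2\sigma+z^2\cO\big).
\]
Hence, modulo $z\cO$,
\begin{align*}
tJ\Phi_{tt}&\equiv t(k^2-hH_{tt})p_\theta\equiv\big(\tfrac32p^2-\tfrac34p^3z\sigma\big)p_\theta,\\
2tJ\Phi_{ts}&\equiv2Dp+\big(2pz^{-1}-3p^2+3p^3z\sigma\big)p_\theta,\\
tJ\cF_1&\equiv-\tfrac14(zh)(z\Phi)p_\theta\equiv\big(\tfrac12p^2-\tfrac54p^3z\sigma\big)p_\theta,\\
tJ\cF_2&\equiv\big(2pz^{-1}-2p^2+\tfrac72p^3z\sigma\big)p_\theta.
\end{align*}
The first two lines minus the last two give $2Dp$.
\end{proof}

\subsection{An energy estimate}
For $0<\eps\le1/16$ and $T>t_0$, let
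\[
\Sigma_t=\big\{(\theta,\omega):-2\le\theta\le-\eps^{1/2}(2-\tau^{-1}),\ \omega\in\Sp\big\},\qquad
\cD_T=\bigcup_{t_0\le t\le T}\{t\}\times\Sigma_t.
\]
The slices shrink as $t$ increases. Norms of tensors, covariant derivatives, divergences and integrals on $\cD_T$ refer to the product metric $d\sigma^2+d\theta^2+d\omega^2$. We write $\bar\nabla=(\partial_\theta,\nabla_\omega)$ and
\[
e(w)=\beta^{-1}(Dw)^2+\nu|\bar\nabla w|^2.
\]
Let $A_0$ be the quadratic form on covectors given by $A_0(\xi,\xi)=2\xi_\sigma\xi_\theta+t^{-1}(\xi_\sigma^2-|\xi_\omega|^2)$.

\begin{lemma}\label{lem:energy}
There are absolute constants $\delta_0,C_0>0$ such that the following holds for all large $t_0$. Let $A=A_0+\beta B$ be a smooth quadratic form on covectors of $\cD_T$, of signature $(+,-,\dots,-)$, with $A(d\sigma,d\sigma)>0$. Assume that
\begin{equation}\label{Bhyp}
|B|+|\bar\nabla B|\le\delta_0,\qquad|DB|\le\delta_0\nu,\qquad|B(d\theta,d\theta)|\le\eps^{1/2}/8.
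\end{equation}
Then every smooth $w$ which vanishes for $\theta\le-1$ satisfies
\[
\int_{\cD_T}e(w)\le C(t_0)\int_{\Sigma_{t_0}}|dw|^2+C_0\int_{\cD_T}\beta^{-1}\big|\dv(A\,dw)\big|^2.
\]
\end{lemma}

No lower bound for $A(d\sigma,d\sigma)$ or $|\det A|$ is required. This is what makes the estimate uniform as $J\to0$.

\begin{proof}
Put $\varpi=1+\tau^{-1}$ and $\xi_0=\beta^{-1}d\theta+\varpi\,d\sigma$, and define the vector fields
\[
M=e^{-\theta}A(\xi_0,\cdot),\qquad P=2(Mw)A(dw,\cdot)-A(dw,dw)M.
\]
Then $\dv P=2(Mw)\dv(A\,dw)+\cK(M,A)$, where
\[
\cK(M,A)=2A^{ij}(\nabla_iM^l)\,\partial_jw\,\partial_lw-(\dv M)A(dw,dw)-(\nabla_MA)(dw,dw).
\]

\emph{Boundary terms.} The outward conormal is $d\sigma$ on $t=T$, and $\xi_1=d\theta+\eps^{1/2}\nu\,d\sigma$ on the boundary $\theta=-\eps^{1/2}(2-\tau^{-1})$. We have $A(d\sigma,d\theta)>1/2$ and $A(d\sigma,d\sigma)>0$. By \eqref{weights} and \eqref{Bhyp},
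\[
A(\xi_0,\xi_0)>\beta^{-1}(\varpi-\delta_0)>0,\qquad A(\xi_1,\xi_1)>\eps^{1/2}(\nu-\beta/8)\ge0,\qquad A(\xi_j,d\sigma)>0\quad(j=0,1).
\]
So $d\sigma$, $\xi_0$ and $\xi_1$ lie in the same component of the timelike cone. For $\xi$ in this component, the positivity of the energy-momentum tensor gives
\[
\xi(P)=e^{-\theta}\big[2A(\xi_0,dw)A(\xi,dw)-A(dw,dw)A(\xi_0,\xi)\big]\ge0.
\]
The divergence theorem therefore yields
\begin{equation}\label{divth}
-\int_{\cD_T}\cK(M,A)\le C(t_0)\int_{\Sigma_{t_0}}|dw|^2+2\int_{\cD_T}|Mw|\,|\dv(A\,dw)|.
\end{equation}

\emph{Main term.} Write $M=M_0+M_1$, where
\[
M_0=e^{-\theta}(aD+\varpi\partial_\theta),\qquad a=\beta^{-1}+\varpi/t,\qquad M_1=e^{-\theta}B(d\theta+\beta\varpi\,d\sigma,\cdot).
\]
Since $D\varpi=-\nu$, a direct computation gives
\[
-e^\theta\cK(M_0,A_0)=\Big(2a-\frac{a+Da+\varpi}t\Big)(Dw)^2+\frac{2\nu}tDw\,w_\theta+2\nu w_\theta^2+\Big(\frac\varpi t-D\Big(\frac at\Big)\Big)|\nabla_\omega w|^2.
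\]
Here $|Da|\lesssim a$ and $-D(a/t)=\nu-D(\varpi t^{-2})\ge\nu$. Hence $-\cK(M_0,A_0)\ge e(w)$ if $t_0$ is large.

\emph{Error terms.} The expression $\cK$ is bilinear, so it remains to estimate $\cK(M_0,\beta B)$ and $\cK(M_1,A)$. In $\cK(M_0,\beta B)$, the first term is $O(\delta_0)(|Dw||dw|+\beta|dw|^2)$. The other two terms combine into
\[
-\big[D(e^{-\theta}a\beta B)+\partial_\theta(e^{-\theta}\varpi\beta B)\big](dw,dw)=O(\delta_0\nu)|dw|^2,
\]
because $a\beta=1+\varpi\beta/t$. For $\cK(M_1,A)$, note that $|M_1|+|\bar\nabla M_1|\lesssim\delta_0$ and $|DM_1|\lesssim\delta_0\nu$. Also, $A$ differs from the constant form $2\xi_\sigma\xi_\theta$ by $O(\beta)$, together with its first derivatives. Altogether,
\[
|\cK(M_0,\beta B)|+|\cK(M_1,A)|\lesssim\delta_0\big(|Dw||dw|+\nu|dw|^2\big)\lesssim\delta_0\,e(w),
\]
where the last step uses $\beta\le8\nu$. For small $\delta_0$ we get $-\cK(M,A)\ge e(w)/2$. Since $|Mw|^2\lesssim\beta^{-1}e(w)$, the lemma follows from \eqref{divth} and Young's inequality.
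\end{proof}

We shall also use two consequences of the definition of $e$. Let $w$ vanish for $\theta\le-1$, and put $\mathcal E_j(w)=\sum_{|I|\le j}\int_{\cD_T}e(Z^Iw)$. By \eqref{weights} and the Poincar\'e inequality in $\theta$,
\begin{equation}\label{poin}
\int_{\cD_T}\beta\,|Z^{\le j+1}w|^2\lesssim\mathcal E_j(w).
\end{equation}
Integrating $DZ^Iw$ in $\sigma$, and using \eqref{weights} and the embedding $H^2(\Sigma_t)\subset L^\infty(\Sigma_t)$, we get
\begin{equation}\label{sob}
\sup_{\cD_T}|Z^{\le j-2}w|\lesssim\norm{Z^{\le j}w}_{L^2(\Sigma_{t_0})}+\mathcal E_j(w)^{1/2}.
\end{equation}

\subsection{The nonlinear estimate}
The next proposition plays the role of Christodoulou's exterior theorem \cite[Theorem 13.1]{Ch}. It assumes nothing about the size of the solution in $\{|x|<t_0\}$ at the initial time.

\begin{proposition}\label{prop:ext}
There are absolute constants $t_0,\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$ and $\tau(T)\le\eps^{-6}$. Let $u$ be a smooth solution of the equation in \eqref{wave} on $[t_0,T]\times\R^d$ with $1+u_t>0$, and let $v=r^{-n}\Phi^L(t,s,\omega)$ be a smooth solution of $v_{tt}=\Delta v$. Assume that both vanish for $|x|\ge t+1$, and that at $t=t_0$
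\[
\norm{(u,u_t)}_{C^{10}(|x|\ge t_0)}\le\eps,\qquad\norm{(u-v,u_t-v_t)}_{C^{10}(|x|\ge t_0)}\le\eps^2.
\]
Then \eqref{contact} defines a smooth function $\Psi$ on $\cD_T$, which vanishes for $\theta\le-1$ and satisfies
\begin{equation}\label{ext}
J>0,\qquad|Z^{\le6}\Psi|\le C\eps,\qquad|Z^{\le2}(\Psi-\Phi^L)|\le C\eps^2.
\end{equation}
Here $\Phi^L$ is evaluated at $s=\theta$. The corresponding region of spacetime lies in $\{r\ge t/2\}$.
\end{proposition}

\begin{proof}
We choose $t_0$ first and $\eps_0$ afterwards.

\textbf{Step 1: the bootstrap assumption.} Call $T'\in(t_0,T]$ \emph{good} if the first equation in \eqref{contact} has a smooth solution $s=s(t,\theta,\omega)<t$ on $\cD_{T'}$, with $s=\theta$ for $\theta\le-1$ and $J>0$, for which
\begin{equation}\label{boot}
|Z^{\le6}\Psi|\le\eps^{2/3}.
\end{equation}
By the equation, all derivatives of $\Phi$ of order at most $10$ are $O(\eps)$ at $t=t_0$ for $s\le0$. Since $\theta\le-\eps^{1/2}$ on $\Sigma_{t_0}$, the implicit function theorem gives a solution $s=\theta+O(\eps)\le0$ there, and times close to $t_0$ are good. Both the transformation \eqref{contact} and the equation differ from their linear parts by quadratic terms. Therefore
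\begin{equation}\label{init}
|Z^{\le9}\Psi|\lesssim\eps,\qquad|Z^{\le5}(\Psi-\Phi^L)|\lesssim\eps^2\qquad\text{on }\Sigma_{t_0}.
\end{equation}

\textbf{Step 2: the principal part.} Let $T'$ be good. On $\cD_{T'}$, Lemma \ref{lem:structure} gives
\begin{equation}\label{Psieq}
L\Psi+\beta\,\cQ(y,\theta,Z^{\le2}\Psi)=0.
\end{equation}
Apply $Z^I$ with $|I|\le2$. By \eqref{boot}, $\partial_\theta DZ^I\Psi=O(\eps^{2/3}\beta)$. Integration from $\theta=-1$ yields
\begin{equation}\label{DPsi}
|DZ^{\le2}\Psi|\lesssim\eps^{2/3}\beta.
\end{equation}

Let $A=A_0+\beta(B_L+B_{\cQ})$ be the principal symbol of the linearization of \eqref{Psieq} at $\Psi$, where $A_0+\beta B_L$ is that of $L$. The tensor $B_L$ has only angular components. Together with its derivatives, it is $O(t^{-2}\beta^{-1})=O(\nu\tau^{-2})$. The tensor $B_{\cQ}$ is a sum of fixed tensors $Z\otimes Z'$ with coefficients $\partial_Y\cQ$. By \eqref{boot}, \eqref{DPsi} and \eqref{Dy},
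\[
|B_{\cQ}|+|\bar\nabla B_{\cQ}|\lesssim\eps^{2/3},\qquad
|DB_{\cQ}|\lesssim\eps^{2/3}\nu\log^2\tau\lesssim\eps^{2/3}|\log\eps|^2\,\nu.
\]
Thus \eqref{Bhyp} holds if $t_0$ is large and $\eps_0$ is small.

To find the signature of $A$, transform $\Psi+\lambda w$ back to a function $\Phi^\lambda$, locally and for small $\lambda$. The parameter $\lambda$ enters \eqref{contact} in the same way as $\omega$. So, as in \eqref{first}, the derivative of $\Phi^\lambda$ in $\lambda$ at fixed $(t,s,\omega)$ is $w$. Differentiate the identity of Lemma \ref{lem:structure} at $\lambda=0$ and use $\cF(\Phi)=0$. This shows that $A$ is $tJ$ times the principal symbol of
\[
\partial_t^2-\nabla u\cdot\nabla\partial_t-(1+u_t)\Delta,
\]
written in the coordinates $(\sigma,\theta,\omega)$. Since $J>0$ and $1+u_t>0$, the form $A$ has signature $(+,-,\dots,-)$, and $A(d\sigma,d\sigma)=J/t>0$. Hence Lemma \ref{lem:energy} applies.

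\textbf{Step 3: closing the bootstrap.} Apply $Z^I$ to \eqref{Psieq}, with $|I|\le8$. We claim that
\begin{equation}\label{comm}
\big|\dv(A\,dZ^I\Psi)\big|\le C_1(\tau^{-1}+\eps^{2/3})\,\beta\,|Z^{\le9}\Psi|,
\end{equation}
with $C_1$ independent of $t_0$. The terms of order $|I|+2$ cancel by the definition of $A$. The commutator $[Z^I,L]$ and the lower order part of $L$ have coefficients $O(t^{-1})=O(\beta/\tau)$. Every other term comes from $\cQ$, carries the weight $O(\beta)$, and contains at most one derivative of $\Psi$ of order greater than $6$. Since $\cQ$ vanishes to second order, it also contains a further factor which is $O(\eps^{2/3})$ by \eqref{boot}. This proves \eqref{comm}.

By Lemma \ref{lem:energy}, \eqref{init} and \eqref{poin},
\[
\mathcal E_8(\Psi)\le C(t_0)\eps^2+C_2\big(\tau(t_0)^{-1}+\eps^{2/3}\big)^2\mathcal E_8(\Psi),
\]
with $C_2$ absolute. We now fix $t_0$ so large that the last term can be absorbed for small $\eps$. Then \eqref{sob} gives $|Z^{\le6}\Psi|\le C\eps$, which improves \eqref{boot}.

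Let $T_1$ be the supremum of the good times. The function $s=\theta-H_p(t,\Psi_\theta)$ is uniformly Lipschitz for $t<T_1$, so it extends to $\cD_{T_1}$. By \eqref{Hb} it satisfies $s\le t/2$. Since $J$ is bounded above, $1+h\Phi_{ss}=1/J$ has a positive lower bound on its graph. The function $\Phi$ is smooth near this graph, because $u$ is smooth. By the implicit function theorem, $s$ extends smoothly to a neighborhood of $\cD_{T_1}$ in $\cD_T$, with $J=(1+h\Phi_{ss})^{-1}>0$. The improved bound then shows that $T_1=T$ and that $T$ is good.

\textbf{Step 4: comparison with the linear wave.} The function $w=\Psi-\Phi^L$ satisfies $Lw=-\beta\cQ$, and Step 3 gives $|Z^{\le4}(\beta\cQ)|\lesssim\eps^2\beta$. The form $A_L=A_0+\beta B_L$ satisfies the hypotheses of Lemma \ref{lem:energy}. For $|I|\le4$,
\[
|\dv(A_L\,dZ^Iw)|\le C_1\tau^{-1}\beta|Z^{\le5}w|+C\eps^2\beta.
\]
Arguing as in Step 3, with \eqref{init} and \eqref{weights}, we obtain $\mathcal E_4(w)\lesssim\eps^4$. The last estimate in \eqref{ext} follows from \eqref{sob}.
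\end{proof}

\section{A sufficient condition for finite-time blow-up}\label{sec4}
In this section we prove Theorem \ref{thm2}. The main step is to show that an outgoing wave which stays smooth for a long time must carry a large entropy.

\begin{proposition}\label{prop:entropy}
Let $u$ be as in Proposition \ref{prop:ext}, with $\tau(T)=\eps^{-6}$ and $\eps$ sufficiently small. If $|W(t_0,q,\omega_0)|\ge\eps^{4/3}$ for some $q\ge t_0$ and $\omega_0\in\Sp$, then $E\gtrsim\eps^{-4/3}$.
\end{proposition}

\begin{proof}
Let $v$ be the linear wave with the same data as $u$ at $t_0$, and put $m=\max_{\Sigma_T}|p|$, where $p=\Psi_\theta$. Note that $m\lesssim\eps$ and $T\gtrsim\eps^{-12}$.

\textbf{Step 1: the amplitude persists.} We have $|W_q(t_0,\cdot)|\lesssim\eps$ on $[t_0,\infty)$. So at $q'=q+2\eps^{1/2}$ we still have $|W(t_0,q',\omega_0)|\ge\eps^{4/3}/2$. By the linear version of \eqref{Weq},
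\[
W(t_0,q',\omega_0)=\int_{x\cdot\omega_0>q''}v_t(T,x)\,dx+\int_{x\cdot\omega_0=q''}v(T,x)\,dS,\qquad q''=q'+T-t_0\ge T+2\eps^{1/2}.
\]
The integrands are supported in a cap of height at most $1$ of the ball $\{|x|\le T+1\}$. The volume of this cap and the area of its base are $O(T^n)$. On the cap we have $-1\le s\le-2\eps^{1/2}$, so \eqref{ext} gives
\[
|\Phi^L_s|+|\Phi^L|\lesssim m+\eps^2,\qquad|\Phi^L_t|\lesssim\eps/T.
\]
Thus $|v|+|v_t|\lesssim T^{-n}(m+\eps^2)$ there, and we conclude that
\begin{equation}\label{mlow}
m\gtrsim\eps^{4/3}.
\end{equation}

\textbf{Step 2: the wave is a rarefaction.} We work at $t=T$. By \eqref{Hb}, the inequality $J>0$ implies $p_\theta\le2/\tau$. Since $p=0$ at $\theta=-1$, it follows that $p\le2\eps^6<m$. Hence $p=-m$ at some point $(\theta_*,\omega_*)\in\Sigma_T$. As $|\nabla_\omega p|\lesssim\eps$, we have $p(\theta_*,\omega)\le-m/2$ for all $\omega$ in a set $\mathcal S\subset\Sp$ of measure $\gtrsim(m/\eps)^2$.

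\textbf{Step 3: its entropy.} For each $\omega\in\mathcal S$ there is an interval $[\theta_1,\theta_2]$ on which $p\le-m/4$, with $p(\theta_1,\omega)=-m/4$ and $p(\theta_2,\omega)=-m/2$. Its image under the increasing map $\theta\mapsto s=\theta-H_p$ has length at least
\[
H_p(T,-m/4)-H_p(T,-m/2)\ge\tau m/8.
\]
By \eqref{Hb}, \eqref{ext} and \eqref{mlow}, $|\Psi_t|+|H_t|\lesssim\eps T^{-1/2}$ is less than $m/8$. So on this image
\[
\rho-1=r^{-n}(p+\Psi_t+H_t)\le-r^{-n}m/8.
\]
For $\rho\le1$ we have $\rho\log\rho-\rho+1\ge(\rho-1)^2/2$. Since $dx=r^{2n}dr\,d\omega$,
\[
E\gtrsim(m/\eps)^2\cdot\tau m\cdot m^2=m^5\eps^{-8}\gtrsim\eps^{-4/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $T^*=\infty$. Let $\lambda=r/t_0$, and consider the solution $\lambda^{-1}u(\lambda(t-t_0),\lambda x)$ for $t\ge t_0$. If $\delta\le(\Lambda t_0)^{-1}$, it vanishes for $|x|\ge t+1$ by \eqref{fsp}. Its data on $\{|x|\ge t_0\}$ have $C^{10}$ norm at most $\eps:=C(\Lambda)\cN(r)$, which is positive by \eqref{crit}. The scaling multiplies both $W$ and $E$ by $\lambda^{-d}$. Since $5/4<4/3$, condition \eqref{crit} gives the hypothesis of Proposition \ref{prop:entropy} when $\delta$ is small. Hence $\lambda^{-d}\Lambda\gtrsim\eps^{-4/3}$, which is false if $\delta=\delta(\Lambda)$ is small enough.
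\end{proof}

\section{Finite-time blow-up in $\R^2$ and $\R^3$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
After scaling, we may assume that $K\subset\{|x|\le1/2\}$. Constants in this proof depend on $\Lambda$. Let $\eps_1=\norm{(g,\nabla f)}_{H^{12}}>0$. By interpolation, $\eps_1$ is as small as we wish if $\eps_*$ is small. Let
\[
\cW_0=\max_{|q|\le1/2,\ \omega\in\Sp}|W(0,q,\omega)|.
\]
The function $W_q(0,\cdot,\omega)$ is supported in $[-1/2,1/2]$, and its Fourier transform is
\[
\zeta\mapsto-\hat g(\zeta\omega)+i\zeta\hat f(\zeta\omega).
\]
An integration by parts bounds this by $(2+|\zeta|)\cW_0$. Using both $(\zeta,\omega)$ and $(-\zeta,-\omega)$, we obtain
\[
|\hat g(\xi)|+|\xi||\hat f(\xi)|\lesssim(1+|\xi|)\cW_0,\qquad\text{hence}\qquad\norm{(g,\nabla f)}_{H^{-3}}\lesssim\cW_0.
\]
Interpolation between $H^{-3}$ and $H^{72}$ gives $\eps_1\lesssim\cW_0^{4/5}$, that is, $\cW_0\gtrsim\eps_1^{5/4}$.

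Let $t_1=t_0+1/2$. At time $t_1$ the solution is supported in $\{|x|\le t_0+1\}$, and by \eqref{local} its $C^{10}$ norm is at most $\eps:=C\eps_1$. By \eqref{Weq},
\[
\sup_{q\ge t_0,\ \omega}|W(t_1,q,\omega)|\ge\cW_0-C\eps_1^2\ge\eps^{4/3}
\]
for small $\eps_1$. Translate time so that $t_1$ becomes $t_0$. If the solution were global, Proposition \ref{prop:entropy} would give $E\gtrsim\eps^{-4/3}$. This contradicts $E\lesssim\eps_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(c)]
Suppose that $T^*=\infty$ and $K\subset\{|x|\le R\}$. By uniqueness the solution is radial. The initial front may travel inward, so we first locate the outgoing one. Define
\[
s_0=\inf\big\{t-|x|:\ 0\le t\le R,\ \ t+|x|\ge R,\ \ (u,u_t)(t,x)\ne(0,0)\big\}.
\]
By \eqref{fsp}, $s_0\ge-R$. Since $E>0$, the solution is nontrivial at time $R$, so $s_0<R$. For $\eta\ge0$ put
\[
r_\eta(t)=\max\{R-t,\ t-s_0-\eta\},\qquad
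m_\eta=\sup_{0\le t\le R}\norm{(u,u_t)(t)}_{C^{10}(|x|\ge r_\eta(t))}.
\]
For small $\eta$ and $0\le t\le R$, we have $(R-s_0)/4\le r_\eta(t)\le2R$. At time $t$ the solution vanishes for $|x|\ge r_0(t)$, and $r_0(t)\le r_\eta(t)+\eta$. Hence $m_\eta\to0$ as $\eta\to0$. By the definition of $s_0$, we have $m_\eta>0$ for $\eta>0$.

Apply Theorem \ref{thm2} with each $t\in[0,R]$ as the initial time. Since the solution is global, for small $\eta$ we obtain
\[
|W(t,q)|\le m_\eta^{5/4}\qquad\text{for }0\le t\le R,\quad q\ge r_\eta(t).
\]
For such $(t,q)$ we have $q+t\ge R$, so $U(0,q+t)=0$. Moreover $q+t-t'\ge r_\eta(t')$ for $0\le t'\le t$, because $r_\eta$ is $1$-Lipschitz. Integrating $U_t-U_q=W$, we get
\[
|U(t,q)|=\Big|\int_0^tW(t',q+t-t')\,dt'\Big|\le R\,m_\eta^{5/4}.
\]
Now apply \eqref{GN} on $[r_\eta(t),\infty)$, first to $U$ and then to $U_t=W+U_q$. This yields
\[
|U_{qq}|+|U_{tqq}|\lesssim m_\eta^{5\vartheta^2/4}\qquad\text{for }q\ge r_\eta(t),
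\]
with constants independent of $t$ and $\eta$. Since $-U_q$ is the Radon transform of the radial function $u$, we have the inversion formulas
\[
u(t,r)=\frac{U_{qq}(t,r)}{2\pi r}\quad(d=3),\qquad
u(t,r)=\frac1\pi\int_r^\infty\frac{U_{qq}(t,q)}{\sqrt{q^2-r^2}}\,dq\quad(d=2).
\]
Therefore $|u|+|u_t|\lesssim m_\eta^{5\vartheta^2/4}$ for $|x|\ge r_\eta(t)$. One more use of \eqref{GN} gives $m_\eta\lesssim m_\eta^{5\vartheta^3/4}$. As $5\vartheta^3/4>1$, this contradicts $0<m_\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(d)]
Let $x_*$ be at maximal distance from $x_0$. Then it is the unique point of $K$ at maximal distance from $2x_0-x_*$. Take the latter point as the origin, and put $R=|x_*|$. For $r<R$ close to $R$, the sign conditions hold on all of $\{|x|\ge r\}$. Also $\cN(r)>0$, and $\cN(r)\to0$ as $r\uparrow R$.

Suppose that $T^*=\infty$. By Theorem \ref{thm2}, $\cW(r)\le\cN(r)^{5/4}$ for $r$ close to $R$. Fix $\omega$. For $q\ge r$, the functions
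\[
V_1(q)=\pm\int_{x\cdot\omega=q}f\,dS,\qquad V_2(q)=\pm\int_{x\cdot\omega>q}(g+\lambda f)\,dx
\]
are nonnegative, and
\[
V_1(q)+V_2(q)=\pm W(0,q,\omega)+\lambda\int_q^RV_1(q')\,dq'.
\]
Gr\"onwall's inequality gives $V_1+V_2\lesssim\cW(r)$. Hence
\[
\int_{x\cdot\omega>r}(|f|+|g|)\,dx\lesssim\cN(r)^{5/4}.
\]
If $0<\eta\le1$ and $|x|\ge r+\eta$, the set of $\omega$ with $x\cdot\omega>r$ has measure $\gtrsim\eta$. We average in $\omega$, estimate the shell $r\le|x|\le r+\eta$ directly, and choose $\eta=\cN(r)^{1/8}$. The result is
\[
\norm{(f,g)}_{L^1(|x|\ge r)}\lesssim\eta\,\cN(r)+\eta^{-1}\cN(r)^{5/4}=2\,\cN(r)^{9/8}.
\]
By \eqref{GN}, $\cN(r)\lesssim\cN(r)^{9\vartheta/8}$. Since $9\vartheta/8>1$, we reach a contradiction as $r\uparrow R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Consider the data for which there are $\Lambda>1$ and $r\in[\Lambda^{-1},\Lambda]$ with
\[
E<\Lambda,\qquad R\le r+\delta(\Lambda),\qquad\cN(r)<\delta(\Lambda),\qquad\cW(r)>\cN(r)^{5/4}.
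\]
They form an open set, and they blow up by Theorem \ref{thm2}.

To prove density, note that any datum is a limit of its dilates, so we may assume that $K\subset\{|x|\le R'\}$ with $R'<R$. Choose $\Lambda>\max\{E+1,R,2/R\}$, and $r$ with $\max\{R',R/2,R-\delta(\Lambda)\}<r<R$. Replace $g$ by $g+\eta\varphi$, where $\varphi\ge0$ is a nonzero smooth function supported in $\{r<|x|<R\}$. Then $\cN(r)$ and $\cW(r)$ are positive multiples of $\eta$, so the conditions above hold for all small $\eta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The claim is that $\eps\tau(T^*_\eps)\to\Gamma^{-1}$. The theorem of John and H\"ormander \cite[Section 6.5]{Ho} applies to equations
\[
u_{tt}-\Delta u+g^{ijl}\partial_lu\,\partial_i\partial_ju=0
\]
with data $\eps(f,g)$. It states that
\[
\liminf_{\eps\downarrow0}\eps\tau(T^*_\eps)\ge\Big(\max\tfrac12\,g^{ijl}\hat\omega_i\hat\omega_j\hat\omega_l\,F_{ss}\Big)^{-1},\qquad\hat\omega=(-1,\omega).
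\]
For \eqref{wave} we have $g^{ijl}\hat\omega_i\hat\omega_j\hat\omega_l=2$, which gives the lower bound.

For the upper bound, observe that the scaling $u\mapsto\lambda^{-1}u(\lambda t,\lambda x)$ multiplies $\Gamma$ by $\lambda^{1-n}$ and divides the lifespan by $\lambda$. It therefore preserves the claim. So we may assume that $f,g$ are supported in $\{|x|\le1/2\}$, and that $F_{ss}(s_*,\omega_*)=\Gamma$ with $|s_*|\le1/4$.

Let $v$ be the linear wave with data $(f,g)$. By local theory, at time $t_1=t_0+1/2$ we have $(u,u_t)=\eps(v,v_t)+O(\eps^2)$ in $C^{10}$. Translate time so that $t_1$ becomes $t_0$; this moves $s_*$ to $\theta_*=s_*-1/2\in[-3/4,-1/4]$. Fix $\eta>0$, and suppose that the solution is smooth up to the time $T$ given by $\eps\tau(T)=(1+\eta)/\Gamma$. Proposition \ref{prop:ext} applies to $u$ and $\eps v$, with $C\eps$ in place of $\eps$. As $\eps\to0$ we have $T\to\infty$, and $r^nv$ converges to its radiation field together with its $s$-derivatives \cite[Section 6.2]{Ho}. Hence
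\[
p_\theta(T,\theta_*,\omega_*)=\eps\Gamma+o(\eps).
\]
By \eqref{Hb}, $J=1-hp_\theta=-\eta+o(1)$ at this point, which contradicts $J>0$ for small $\eps$. Thus $\limsup\eps\tau(T^*_\eps)\le(1+\eta)/\Gamma$ for every $\eta>0$.
\end{proof}

\end{document}
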